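\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\Q{{\mathcal Q}}
\def\R{{\mathcal R}}
\def\UU{{\mathfrak U}}
\def\Ext{\operatorname{Ext}}
\def\Pic{\operatorname{Pic}}
\def\rk{\operatorname{rk}}
\def\sHom{{\mathcal H}om}
\def\sExt{{\mathcal E}xt}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title{Ulrich bundles on polarized Del Pezzo threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

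\begin{abstract}
We determine the ranks of the Ulrich bundles on every smooth Del Pezzo threefold with respect to every ample divisor. Apart from $(\PP^3,\O(1))$, each rank $r\geq2$ that occurs is the rank of a stable Ulrich bundle. In degree different from seven, the only obstruction is a divisibility condition given by Riemann--Roch. On the blow--up of $\PP^3$ at a point this fails: the exceptional plane gives a second obstruction, which we compute exactly.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an ample divisor on a smooth projective variety $X$, and call a sheaf \emph{acyclic} if all its cohomology groups vanish. A vector bundle $\E$ is \emph{Ulrich} for $A$ if $\E(-pA)$ is acyclic for $1\leq p\leq\dim(X)$. Since \cite{ESW}, two basic problems have been to find the ranks of such bundles and to decide when they can be taken stable (see \cite{Be} for a survey). Stability will be meant in the sense of Gieseker. If $A$ is very ample, a stable Ulrich bundle is slope--stable, and a non--stable one is an extension of Ulrich bundles of smaller rank \cite[Thm.~2.9]{CH}.

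We solve both problems for \emph{Del Pezzo threefolds}, that is, smooth projective threefolds $X$ with $K_X=-2H$ and $H$ ample. The degree $d=H^3$ satisfies $1\leq d\leq8$. For $d\geq3$ and the polarization $A=H$, Ciliberto, Flamini and Knutsen \cite{CFK} proved that stable Ulrich bundles of determinant $rH$ exist in every rank $r\geq2$ (every even rank if $X=\PP^3$), and that they form a smooth moduli space of dimension $r^2+1$. Here $A$ is arbitrary, and in particular it need not be proportional to $H$. Write $A=mA_0$, with $m>0$ and $A_0$ primitive in $\Pic(X)$.

\begin{thm}\label{thm:main}
Let $X$ be a Del Pezzo threefold of degree $d\neq7$ and $A=mA_0$ an ample divisor, with $(X,A)\neq(\PP^3,\O(1))$. There is an Ulrich bundle of rank $r\geq2$ for $A$ if and only if
\begin{equation}\label{eq:div}
6\ \text{ divides }\ r(m^2-1)A_0^3 .
\end{equation}
In this case there is a stable one $\E$ with determinant $r(2A-H)$ and $\Ext^2(\E,\E)=0$. If $A=\lambda H$, the moduli space is smooth at $[\E]$ of dimension $r^2+1+\frac13r^2d(\lambda^2-1)$.
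\end{thm}

One would expect the same in degree seven, but the answer is different.

\begin{thm}\label{thm:seven}
Let $X$ be the blow--up of $\PP^3$ at a point, $E$ the exceptional divisor and $L$ the pull--back of a plane. Let $A=aL-bE$ with $a>b>0$, and $N=\binom{a+1}3-\binom{b+1}3$. There is an Ulrich bundle of rank $r\geq2$ for $A$ if and only if there are integers $y,z$ such that
\begin{equation}\label{eq:seven}
az-by=rN,\qquad -\Big\lfloor\frac r2\Big\rfloor\frac{b+1}2\ \leq\ y\ \leq\ r\,\frac{b(b+1)}2 .
\end{equation}
In this case there is a stable one $\E$ with determinant $r(2A-H)$. If \eqref{eq:seven} has a solution with $y\geq0$, one can also require $\Ext^2(\E,\E)=0$.
\end{thm}

The equation in \eqref{eq:seven} is solvable exactly when \eqref{eq:div} holds, so the inequalities are the new obstruction. For example, let $A=aL-E$ with $a$ divisible by $6$. Then \eqref{eq:div} is vacuous, and yet the ranks $r<a/6$ that occur are exactly the multiples of $6$, while every rank $r\geq a$ occurs. The elementary case of rank one is settled in Remark \ref{rem:line}.

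Besides \cite{CFK}, the following cases were known. For $A=H$, the general threefold of degree two is treated by Vacca \cite{Va}. Comaschi and Faenzi \cite{CF} construct slope--stable instanton bundles of all ranks in Picard number one, and in index two those of minimal charge are twists of Ulrich bundles for $H$. The Ulrich ranks of $\PP^3$ for all polarizations were found by Faenzi and Pretti \cite{FP}. There, as noted by Costa and Mir\'o-Roig \cite{CM}, rank two comes from the instantons with natural cohomology of Hartshorne and Hirschowitz \cite{HH}. In degree seven with $a=b+1$, Bhattacharya and Malaspina \cite{BM} describe the Ulrich bundles pulled back from $\PP^2$.

We make no claim about the moduli spaces as a whole. In contrast with \cite{CFK}, they need not even have pure dimension when $A\neq H$ (Proposition \ref{prop:excess}).

Our bundles are deformations of kernels of maps from $\O_X^{\oplus r}$ to a line bundle on a union of rational curves, modified along $E$ when $y<0$. Such elementary transformations are a familiar source of instantons, cf.\ \cite{Fa,JMT,CF}. In \S\,\ref{S:curves} we reduce the Ulrich property to an interpolation problem for curves in $X\times\PP^{r-1}$. We solve it in \S\S\,\ref{S:low}--\ref{S:seven} by the Horace method, in the spirit of \cite{HH}, with the tools collected in \S\,\ref{S:prel}. Some complements are in \S\,\ref{S:final}.

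The ground field is $\CC$.

\section{Preliminary lemmas}\label{S:prel}

For a polarized Del Pezzo threefold $(X,A)$ we set $D=A-H$ and $N=h^0(D)$. By Kodaira vanishing and Serre duality, $\O_X(D)$ has no higher cohomology and $\O_X(-H)$ is acyclic.

\begin{lemma}\label{lem:num}
If there is an Ulrich bundle of rank $r$ for $A$, then \eqref{eq:div} holds. Moreover, \eqref{eq:div} is equivalent to $m\mid rN$.
\end{lemma}

\begin{proof}
If $\E$ is Ulrich, $\chi(\E(tA_0-2A))$ vanishes at $t=0,\pm m$, so it equals $\frac16rA_0^3\,t(t^2-m^2)$. Now take $t=1$. By Serre duality the cubic $\chi(\O_X(tA_0-H))$ is odd, whence $N=m\chi(\O_X(A_0-H))+\frac16m(m^2-1)A_0^3$. This gives the second claim.
\end{proof}

In the same way one finds $N=\lambda+\frac16d(\lambda^3-\lambda)$ if $A=\lambda H$.

In the rest of this section $D$ is any divisor on a smooth projective variety $Z$, and $r\geq2$. A \emph{framed curve} in $Z$ is a morphism $(f,s):C\to Z\times\PP^{r-1}$ from a projective curve. We view $s$ as an $r$--tuple of sections of $\L=s^*\O(1)$, and consider
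\[
\rho:H^0(Z,D)^{\oplus r}\longrightarrow H^0(C,\L(D)),\qquad v\mapsto\langle v,s\rangle=\textstyle\sum s_if^*v_i .
\]
The curve is \emph{independent for $D$} if $\rho$ is surjective. We say that $v$ \emph{vanishes on $C$} if all $f^*v_i$ are zero. Unless otherwise stated, the connected components of $C$ are nodal trees of smooth rational curves, $f^*T_Z$ is globally generated on each irreducible component, and $H^1(\L(D))=0$. The following facts will be used freely.
\begin{itemize}
\item Independence is an open condition. A framed curve can be \emph{smoothed}, that is, deformed so that each connected component becomes irreducible. A tree with a very free component becomes very free, and a general very free curve in a threefold is embedded (cf.\ \cite[II.3, II.7]{Ko}).
\item A \emph{vertical line} is a line in a fibre of $Z\times\PP^{r-1}\to Z$. Joining two connected components of $C$ by a vertical line does not change $\rho$.
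\item Let $R\subseteq\PP^{r-1}$ be irreducible and nondegenerate. A general point of $Z\times R$ imposes one condition on any given nonzero subspace of $H^0(Z,D)^{\oplus r}$.
\end{itemize}

\begin{lemma}\label{lem:horace}
Let $S\subset Z$ be a smooth divisor such that $H^0(Z,D)\to H^0(S,D)$ is onto. Let $C'$ be independent for $D-S$ and meet $S$ transversally at $p_1,\dots,p_k\in C'$. Let $B$ be a framed curve in $S$, possibly empty, which is independent for $D|_S$, with kernel $K\subseteq H^0(S,D)^{\oplus r}$. Let $C$ be the union of $C'$ and $B$, either disjoint or glued at $p_1$. If the unglued points $p_i$ impose independent conditions on $K$, then $C$ is independent for $D$.
\end{lemma}

\begin{proof}
Modulo the image of $\rho$, any section of $\L(D)$ can be made to vanish on $B$ and at all the $p_i$. It then belongs to $H^0(C',\L(D-S))$, which is the image of $H^0(Z,D-S)^{\oplus r}$.
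\end{proof}

The next lemma absorbs the rounding errors of the Horace method.

\begin{lemma}\label{lem:raise}
Let $f:\Gamma\to Z$ be a morphism from a smooth irreducible projective curve of any genus. Let $\L$ and $\L(D)$ be nonspecial and $s\in H^0(\L)^{\oplus r}$. Let $W\subseteq H^0(Z,D)^{\oplus r}$ be a subspace no nonzero element of which vanishes on $\Gamma$. Assume that $\rho|_W$ is onto, with kernel of dimension at least $n$. Then $W\to H^0(\L(\mathfrak d+D))$ is onto for a general effective divisor $\mathfrak d$ of degree $n$ and a general $s'\in H^0(\L(\mathfrak d))^{\oplus r}$.
\end{lemma}

\begin{proof}
By induction and openness we may take $n=1$. Let $0\neq v\in\ker(\rho|_W)$, let $p\in\Gamma$ be a point with $v(f(p))\neq0$, and let $\pi$ be the canonical section of $\O_\Gamma(p)$. As $\L$ is nonspecial, there is $u\in H^0(\L(p))^{\oplus r}$ with $\langle v,u\rangle(p)\neq0$. Put $s'=\pi s+\varepsilon u$ with $\varepsilon\neq0$. The image of $W$ contains $\langle v,u\rangle=\varepsilon^{-1}\langle v,s'\rangle$. It also contains vectors which tend, as $\varepsilon\to0$, to a basis of the hyperplane $\pi H^0(\L(D))$. This hyperplane does not contain $\langle v,u\rangle$, so the map is onto for general $\varepsilon$.
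\end{proof}

We need two applications to $\PP^2$. For $j\geq3$ set
\[
\bar e_j=\tfrac12r(j+1)\ \text{ for $r$ even},\qquad \bar e_j=\tfrac12(r-1)(j+1)+2\ \text{ for $r$ odd}.
\]

\begin{lemma}\label{lem:plane}
For $1\leq e\leq\bar e_j$ there is a framed curve $\PP^1\to\PP^2\times\PP^{r-1}$ of bidegree $(e,r-1)$ which is independent for $\O(j-2)$.
\end{lemma}

\begin{proof}
Let $r=2$. We show by induction on $t\geq0$ that a general curve of bidegree $(e,1)$, with $0\leq e\leq t+3$, is independent for $\O(t)$. This is clear if $t=0$ or $e\leq1$. Otherwise apply Lemma \ref{lem:horace} to a general $C'$ of bidegree $(e-1,1)$, a general line $S$, and $B=S$ with the constant framing $s(p_1)$. Here $K\simeq H^0(\O_S(t))$. The other $e-2\leq t+1$ points are distinct in $S$ and have framings different from $s(p_1)$, so they impose independent conditions on $K$. Now smooth.

For arbitrary $r$, split $\CC^r$ into planes and at most one line. For each plane take a curve as above. For the line take a point, a line or a smooth conic, with constant framing. We may assume that the degrees add up to $e$. Translate the curves so that consecutive ones meet in $\PP^2$, join them by vertical lines, and smooth.
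\end{proof}

The second one is a statement of the type proved in \cite{GH}. We give a direct argument.

\begin{lemma}\label{lem:steiner}
Let $k\geq2$, $t\geq0$ and $0\leq n\leq kt/2$. A general map $\mu:\O(-1)^{\oplus(n+k)}\to\O^{\oplus n}$ on $\PP^2$ is surjective, and its kernel $\R$ satisfies $H^1(\R(t))=0$.
\end{lemma}

\begin{proof}
The map is surjective because $k\geq2$, and we must show that $H^0(\mu(t))$ is onto. If $k=2$, then $\R^*\simeq\R(n+2)$, so $H^1(\R(t))$ is dual to $H^1(\R(n-t-1))=0$. Direct sums settle the range $n\leq\lfloor k/2\rfloor t$. Outside this range $t\geq2$, $n\geq k$ and $n>t$, and we use induction on $t$.

The cokernel of a general map $\O(-1)^{\oplus n}\to\O^{\oplus n}$ is a line bundle $\L$ on a smooth curve $\Gamma$ of degree $n$, with $\L(-1)$ acyclic. By the case $(n-k,t-1)$, the first $k$ generators of $\L$ give a surjection $H^0(\O(t-1))^{\oplus k}\to H^0(\L(t-1))$. Its kernel has dimension $k\binom{t+1}2-nt\geq n$. Let $\L'=\L(\mathfrak d)(-1)$, with $\mathfrak d$ general effective of degree $n$. Lemma \ref{lem:raise} gives $k$ sections of $\L'(1)$ for which $H^0(\O(t-1))^{\oplus k}\to H^0(\L'(t))$ is onto. Specializing $\mathfrak d$ to a line section shows that $\L'(-1)$ is acyclic. Hence $\L'$ is presented by an $n\times n$ matrix of linear forms. The $k$ sections lift to $k$ further columns, and the resulting matrix has the required property.
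\end{proof}

\section{Ulrich bundles associated to rational curves}\label{S:curves}

Let $(X,A)$ be a polarized Del Pezzo threefold and $r\geq2$. Let $C\subset X$ be a nonempty disjoint union of smooth rational curves $C_j$, whose normal bundle $\N$ has $H^1(\N)=0$. Let $\L$ be the line bundle of degree $H\cdot C_j-1$ on each $C_j$. Thus $\L(-H)$ is acyclic and $\det(\N)\simeq\L^{\otimes2}$. Each $s\in H^0(\L)^{\oplus r}$ generating $\L$ defines a sheaf
\[
\F_s=\ker\big(\O_X^{\oplus r}\stackrel{s}{\longrightarrow}\L\big).
\]
The stack of coherent sheaves $\F$ on $X$ with $\Ext^2(\F,\F)=0$ is smooth, so its connected components are irreducible.

\begin{proposition}\label{prop:comp}
The sheaves $\F_s$ belong to one component $\UU$ of this stack. The open substack of vector bundles in $\UU$ is nonempty and is preserved by $\F\mapsto\F^*$. The general member of $\UU$ is stable for $A$ if either
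\begin{itemize}
\item[(a)] $C$ is irreducible and $H\cdot C\geq r$, or
\item[(b)] $r(A\cdot C_j)<(A\cdot C)(H\cdot C_j)$ for all $j$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\F=\F_s$ and $\M=\ker(\O_C^{\oplus r}\to\L)$. If $u,v$ are local equations of $C$, then $\F$ is locally the cokernel of $(u,v,0,\dots,0):\O_X\to\O_X^{\oplus(r+1)}$. Hence $\sExt^i(\F,\F)=0$ for $i\geq2$, and $\sExt^1(\F,\F)\simeq\sExt^1(\F,\O_X)\otimes\F$. We have $\sExt^1(\F,\O_X)\simeq\det(\N)\otimes\L^*\simeq\L$, and $\F|_C$ is an extension of $\M$ by $\N^*\otimes\L$. Moreover, the local endomorphisms of $\F$ are those of $\O_X^{\oplus r}$ whose restriction to $C$ preserves $\M$. We get exact sequences
\begin{gather*}
0\to\sHom(\F,\F)\to\O_X^{\oplus r^2}\to\M^*\otimes\L\to0,\\
0\to\N\to\sExt^1(\F,\F)\to\M\otimes\L\to0 .
\end{gather*}
The bundles $\M^*\otimes\L$ and $\M\otimes\L\simeq\bigwedge^{r-2}\M^*$ are globally generated, so they have no $H^1$. Therefore $H^2(\sHom(\F,\F))=H^1(\sExt^1(\F,\F))=0$. It follows that $\Ext^2(\F,\F)=0$ and that $\Ext^1(\F,\F)\to H^0(\M\otimes\L)$ is onto. As $s$ varies in an irreducible set, all the $\F_s$ lie in one component $\UU$.

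If $r=2$, then $\M\otimes\L\simeq\O_C$. Take a deformation of $\F$ over a smooth curve, with parameter $t$, whose tangent vector maps to $1\in H^0(\O_C)$. Near a point of $C$ it is the cokernel of $(u+t\alpha,v+t\beta,t\gamma)$ with $\gamma$ a unit. So its general member $\G$ is locally free. It has trivial determinant, whence $\G\simeq\G^*$. For arbitrary $r$, the choice $s=(s_1,s_2,0,\dots,0)$ shows that $\UU$ contains the self--dual bundle $\G\oplus\O_X^{\oplus(r-2)}$. Duality permutes the components of the stack of vector bundles with $\Ext^2=0$, so it preserves the one contained in $\UU$.

Stability is an open condition, so it remains to prove that $\F_s$ is stable for general $s$. A saturated subsheaf $\F'$ of rank $0<k<r$ and nonnegative slope is the kernel of $V\otimes\O_X\to\L$ for a subspace $V\subset\CC^r$ of dimension $k$. Let $C'$ be the union of the $C_j$ on which this map is zero. Up to constants,
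\[
\chi(\F'(tA))=k\chi(\O_X(tA))-tA\cdot(C-C'),\qquad \chi(\F_s(tA))=r\chi(\O_X(tA))-tA\cdot C .
\]
Thus it suffices to have $rA\cdot C'<(r-k)A\cdot C$. By generality $\CC^r\to H^0(\L|_{C'})$ has maximal rank. It kills $V$, so $H\cdot C'=h^0(\L|_{C'})\leq r-k$. Under (a) this forces $C'=\emptyset$, and under (b) it gives the inequality.
\end{proof}

\begin{thm}\label{thm:crit}
Assume that $\rho:H^0(D)^{\oplus r}\to H^0(\L(D))$ is bijective for some $s$. Assume also that (a) holds, or that
\begin{equation}\label{eq:stab}
A\cdot C_j<N\,(H\cdot C_j)\quad\text{for all }j .
\end{equation}
Then $X$ carries a stable Ulrich bundle $\E$ for $A$, of rank $r$ and determinant $r(2A-H)$, with $\Ext^2(\E,\E)=0$ and $\dim\Ext^1(\E,\E)=1-r^2+2rH\cdot C$.
\end{thm}

\begin{proof}
Bijectivity gives $A\cdot C=rN$, so \eqref{eq:stab} is (b). For general $s$ the sheaves $\F_s(-H)$ and $\F_s(D)$ are acyclic. By Proposition \ref{prop:comp} and semicontinuity, a general $\F\in\UU$ is a stable bundle such that $\F(-H)$, $\F(D)$ and $\F^*(D)$ are acyclic. By Serre duality $\F(-A-H)$ is acyclic too. Hence $\E=\F(2A-H)$ is Ulrich. Stability gives $\Ext^3(\E,\E)=0$, and Riemann--Roch gives $\chi(\F\otimes\F^*)=r^2-2rH\cdot C$.
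\end{proof}

If $A=\lambda H$, then $H\cdot C=rN/\lambda$, and we find the dimension stated in Theorem \ref{thm:main}. As a first application we recover the existence results of \cite{CFK}.

\begin{corollary}\label{cor:H}
Theorems \ref{thm:main} and \ref{thm:seven} hold for $A=H$.
\end{corollary}

\begin{proof}
Here $D=0$. It suffices to find an irreducible $C$ with $H\cdot C=r$, and to take for $s$ a basis of $H^0(\L)$. On $\PP^3$, condition \eqref{eq:div} says that $r$ is even, and we take a rational curve of degree $r/2$. If $d\leq7$, the conditions of the theorems hold for all $r$, and a smooth $S\in|H|$ maps birationally to $\mathbb F_0$ and to $\mathbb F_1$. Let $C$ be the pull--back of a general section of self--intersection $r-2$. Then $\N$ is an extension of $\O_{\PP^1}(r)$ by $\O_{\PP^1}(r-2)$, so $H^1(\N)=0$.
\end{proof}

\section{Ulrich bundles in degree at most six}\label{S:low}

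By the classification (see \cite{IP}), $\Pic(X)=\ZZ H$ if $d\leq5$. If $d=6$, then $X$ is $\PP^1\times\PP^1\times\PP^1$ or the flag threefold. If $d=7$, it is the threefold of Theorem \ref{thm:seven}, and if $d=8$ it is $\PP^3$. The system $|H|$ is base point free, except for one base point when $d=1$, and its general member is a smooth Del Pezzo surface of degree $d$.

\subsection{The cases $d\leq5$}

Degrees are taken with respect to $H$. A smooth rational curve of degree $k$ is \emph{balanced} if its normal bundle is $\O_{\PP^1}(k-1)^{\oplus2}$. Its deformations then pass through $k$ general points. We use the following theorem of Shen \cite{Sh}: on a Fano threefold of Picard number one other than $\PP^3$, the general member of any component of the space of very free rational curves has normal bundle $\O(\alpha)\oplus\O(\beta)$ with $|\alpha-\beta|\leq1$. On $X$ such a curve is therefore balanced.

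\begin{lemma}\label{lem:lines}
Given a closed subset $T\subsetneq X$, no line of a general $S\in|H|$ lies in $T$. In particular, all lines of $S$ are free in $X$. Moreover, $X$ contains balanced curves of every degree $k\geq2$.
\end{lemma}

\begin{proof}
We may assume that $T$ is an irreducible surface. If $|H|$ maps $T$ onto a surface, then $T\cap S$ is irreducible by Bertini's theorem. Otherwise $d=1$ and $T\cap S$ is a union of intersections of two members of $|H|$, each irreducible of degree one. In both cases the components of $T\cap S$ are ample on $S$, so they are not $(-1)$--curves. This applies to the closure of the union of the non--free lines.

Let $\xi\in H^1(T_S(-H))=H^1(\Omega_S)$ be the class of the normal sequence of $S$. If $C\subset S$ is a smooth rational curve of degree $k$, the class of
\[
0\to\O_{\PP^1}(k-2)\to\N_{C/X}\to\O_{\PP^1}(k)\to0
\]
is the image of $\xi$ in $H^1(\omega_C)$. So $C$ is balanced if and only if $\xi\cdot C\neq0$. This holds for all lines of $S$. As $d\leq5$, there is a pentagon of lines $\ell_i$, $i\in\ZZ/5$, and the five numbers $\xi\cdot(\ell_i+\ell_{i+1})$ cannot all vanish. Hence some smooth conic is balanced, and so very free. Attach free lines to a general deformation of it, smooth, and apply Shen's theorem.
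\end{proof}

Let $S\in|H|$ be general. Choose a conic bundle on $S$, a line $\ell$ which is a section, and a line $\ell'$ which lies in a fibre and meets $\ell$. Let $B_e$ be the union of $\ell$, of $\lfloor(e-1)/2\rfloor$ general fibres and, if $e$ is even, of $\ell'$. It is a tree of degree $e$ whose components are free in $X$.

\begin{lemma}\label{lem:comb}
If $m\geq2$ and $1\leq e\leq\lceil d(2m-1)/6\rceil$, then $H^1(S,(m-1)H-B_e)=0$.
\end{lemma}

\begin{proof}
The group is $H^1(K_S+M)$, where $M=mH-B_e$. If $d=1$, then $2e\leq m$, and the Bertini involution takes $B_e$ to a curve of class $2eH-B_e$. If $d=2$, then $e\leq m$, and the Geiser involution takes $B_e$ to a curve of class $eH-B_e$. In both cases $|M|$ contains a reduced connected curve, which gives the vanishing.

If $d=3$, then $e\leq m$, and $B_e$ is linearly equivalent to a sum of $e$ lines $G$, for which $H-G$ is nef. If $d=4,5$, then $e\leq2m$, and $B_e$ is a sum of $\lceil e/2\rceil$ lines or conics $G$, again with $H-G$ nef. So $M$ is nef. It is also big, since
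\[
6M^2=6\big(dm^2-(2m-1)e-2\big)\geq d(2m^2+4m-1)-10m-7>0 .
\]
Kawamata--Viehweg vanishing applies.
\end{proof}

Put $\kappa_m=1+\frac16d(m^2-1)$ and $N_m=h^0((m-1)H)=m\kappa_m$. Write $rN_m=mk_m+\epsilon_m$ with $0\leq\epsilon_m<m$, so that $k_m=\lfloor r\kappa_m\rfloor$.

\begin{proposition}\label{prop:rho1}
Let $r\in\{2,3,6\}$ and $m\geq1$. There is a balanced curve of degree $k_m$ which lies on no member of $|(m-1)H|$ and which is independent for $(m-1)H$ with a general framing of degree $k_m-1$.
\end{proposition}

\begin{proof}
For $m=1$ we have $k_1=r$, and Lemma \ref{lem:lines} applies. Let $m\geq2$, and set $k=k_{m-1}$, $\Delta=k_m-k\geq1$ and $q=\min(r,\Delta)$. Write $\Delta=e_1+\dots+e_q$ with $e_1\geq\dots\geq e_q\geq1$ and $e_1-e_q\leq1$. Then $e_1=\lceil\Delta/r\rceil\leq\lceil d(2m-1)/6\rceil$.

On a general $S$ take the curves $B_{e_i}$, with the same $\ell$ and with independently chosen fibres. Frame $B_{e_i}$ by the $i$-th coordinate point, and join consecutive curves by vertical lines over points of $\ell$. By Lemma \ref{lem:comb} the resulting tree $B$ is independent for $(m-1)H|_S$, with kernel $K$ of dimension
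\begin{equation}\label{eq:K}
r(N_m-N_{m-1})-(m-1)\Delta-q=k_m+\epsilon_m-\epsilon_{m-1}-q .
\end{equation}

The curves satisfying the statement for $m-1$ sweep out an open subset of $X$. By Lemma \ref{lem:lines}, one of them, $C'$, passes through a general point $p_1\in\ell$. Since $\N_{C'/X}(-p_1)$ is globally generated, we may assume that $C'$ meets $S$ transversally, at $p_1,\dots,p_k$. Since $H^1(\N_{C'/X}(-S))=0$, we may assume that $p_2,\dots,p_k$ are general in $S$. A framing of degree $k-1$ takes arbitrary values at $k$ points. Acting by $GL_r$, we can thus glue $C'$ to $B_{e_1}$ at $p_1$, while the other $k-1$ points are general in $S\times\PP^{r-1}$.

By Lemma \ref{lem:horace} and \eqref{eq:K}, the tree $C'\cup B$ is independent for $(m-1)H$ if
\[
\epsilon_{m-1}\leq\epsilon_m+\Delta-q+1 .
\]
This is clear if $\epsilon_{m-1}=0$, and there are only two other cases. In the first, $r=2$, $m\equiv1\pmod 3$, $\epsilon_{m-1}\leq\frac23(m-1)$ and $\Delta\geq\frac13(2m+1)$. In the second, $r=3$, $m\geq3$ is odd, $\epsilon_{m-1}=\frac12(m-1)$ and $\Delta\geq m$. The inequality holds in both. A general smoothing $C$ is then balanced and independent, with a framing of degree $k+q-2\leq k_m-1$.

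We claim that $C$ lies on no member of $|(m-1)H|$. If $m\leq r$, this holds because $C$ passes through $k_m\geq N_m$ general points. Let $m>r$. By induction, it suffices to prove that a section vanishing on $C'\cup B$ vanishes on $S$. This is so if $u:=h^0(S,(m-1)H-B_{e_1})\leq k-1$. As in \eqref{eq:K} we have $r(u+1)\leq k_m+\epsilon_m-\epsilon_{m-1}$. Moreover
\[
k_m+\epsilon_m<r\kappa_m+m-1,\qquad rk+\epsilon_{m-1}\geq r^2\kappa_{m-1},
\]
the latter because $r\leq m-1$. Hence $u<k$ provided that
\[
\tfrac12(m-1)\leq2\kappa_{m-1}+1-\kappa_m=2+\tfrac16d(m^2-4m+1),
\]
which is true for $m\geq4$. There remains $(r,m)=(2,3)$. For $d=1,\dots,5$ one finds $u=1,2,3,6,7$ and $k-1=2,3,4,5,6$. In the last two cases $e_2\geq3$, so $B_{e_2}$ contains a general fibre, which provides one more general point of $S$. The claim is proved.

Finally, as $rN_m\geq mk_m$, Lemma \ref{lem:raise} raises the degree of the framing to $k_m-1$.
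\end{proof}

Now let $A=mH$ with $m\geq2$, and assume \eqref{eq:div}. Write $r=\sum r_i$, where each $r_i\in\{2,3,6\}$ satisfies \eqref{eq:div}. For these ranks $\epsilon_m=0$, so the curves of Proposition \ref{prop:rho1} have bijective $\rho$. They are free, so we may take them disjoint, and we frame them in complementary subspaces of $\CC^r$. Condition \eqref{eq:stab} holds because $N_m>m$. Theorem \ref{thm:crit} now proves Theorem \ref{thm:main} for $d\leq5$.

\subsection{The cases $d=6$}

Let $A\neq H$. We find a disjoint union $Y$ of free lines, each of $A$--degree less than $N$, such that $H^0(D)\to H^0(\O_Y(D))$ is bijective. Theorem \ref{thm:crit} then applies to $r$ general copies of $Y$, framed by the coordinate points.

On $\PP^1\times\PP^1\times\PP^1$ let $A$ have type $(a,b,c)$ with $c\geq2$, so that $N=abc$. By the K\"unneth formula we can take $bc$ general lines $\PP^1\times\{\mathrm{pt}\}$.

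On the flag threefold, with projections $\pi_1,\pi_2$ to $\PP^2$, let $A$ have type $(a,b)$. Then
\[
N=\tfrac12ab(a+b)=a\tbinom{b+1}2+b\tbinom a2>\max(a,b).
\]
Let $Y$ consist of $\binom{b+1}2$ general fibres of $\pi_2$ and $\binom a2$ general fibres of $\pi_1$, so that $h^0(\O_Y(D))=N$. We prove by induction on $a$, starting from the trivial case $a=0$, that no divisor of type $(a-1,b-1)$ contains $Y$. Specialize $a-1$ of the fibres of $\pi_1$ into $S=\pi_1^{-1}(\text{line})$. A section of $D|_S$ vanishing on them corresponds to a form of degree $b-1$ via the birational map $\pi_2|_S$. If it also vanishes at the $\binom{b+1}2$ general points cut out by the fibres of $\pi_2$, it is zero. So a divisor containing $Y$ contains $S$, and the induction hypothesis applies to the residual divisor.

\section{Ulrich bundles in degrees seven and eight}\label{S:seven}

Let $\sigma:X\to\PP^3$ be the blow--up of a point $o$, so that $H=2L-E$. Let $A=aL-bE$, which is very ample, and write $a=ma_0$, $b=mb_0$ and $c=a-b$. The number $N$ of Theorem \ref{thm:seven} is $h^0(D)$. Two integers $y,z$ satisfy $az-by=rN$ if and only if
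\begin{equation}\label{eq:tau}
6y=r(b^2-1)+\tau a_0,\qquad 6z=r(a^2-1)+\tau b_0
\end{equation}
for some integer $\tau$. The possible values of $\tau$, if any, form a class modulo $6$, and they are divisible by $\gcd(r,6)$.

\subsection{The obstruction}

\begin{proposition}\label{prop:obs}
Let $\E=\F(2A-H)$ be an Ulrich bundle of rank $r\geq1$. If $c_1(\F)\neq0$, then $a_0^2\leq rb$. If $c_1(\F)=0$, then $y=c_2(\F)\cdot E$ and $z=c_2(\F)\cdot L$ satisfy \eqref{eq:seven}.
\end{proposition}

\begin{proof}
Let $\G=\F|_E$, a bundle on $E\simeq\PP^2$. We first prove that
\begin{equation}\label{eq:van}
H^2(\G(-1))=H^1(\G(b-1))=0 .
\end{equation}
The divisor $A-E$ is globally generated. Let $\K$ be the kernel of its evaluation map. As $\E(-A)$ and $\E(-2A)$ are acyclic,
\begin{align*}
H^2(\G(-1))&\simeq H^3(\E(-3A)\otimes\O_X(A-E)),\\
H^1(\G(b-1))&\simeq H^2(\E(-A-E))\simeq H^3(\E(-3A)\otimes\K(A)).
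\end{align*}
Since $H^3(\E(-3A))=0$, we have $H^3(\E(-3A)\otimes\M)=0$ for every generically globally generated sheaf $\M$. So it suffices to see that $\K(A)$ is such a sheaf. Let $o=(1:0:0:0)$. Then $H^0(A-E)$ is spanned by the monomials of degree $a$ whose degree in $x_0$ is less than $c$. Two of them, $u$ and $u'=ux_i/x_j$, give the section $u\otimes x_ix_1^{a-1}-u'\otimes x_jx_1^{a-1}$ of $\K(A)$. Any two of the monomials are linked by a chain of such pairs, so these sections generate $\K(A)$ on the torus. This proves \eqref{eq:van}.

By Serre duality $\F^*(2A-H)$ is Ulrich as well, so \eqref{eq:van} also holds for $\G^*$. Thus $\G$ and $\G^*$ are $b$--regular, and $|c_1(\G)|\leq rb$. The cubic $\chi(\F(tA-H))$ vanishes at $0,\pm1$, so its quadratic coefficient $\frac12c_1(\F)\cdot A^2$ is zero. Hence $c_1(\F)$ is a multiple of $b_0^2L-a_0^2E$, and the first assertion follows.

Assume $c_1(\F)=0$. Riemann--Roch gives
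\[
0=\chi(\F(D))-\chi(\F(-H))=rN-(az-by).
\]
By \eqref{eq:van} we have $0\leq\chi(\G(b-1))=r\binom{b+1}2-y$, which is the upper bound, and $-y=\chi(\G(-1))\leq h^0(\G(-1))$.

Let $\G_+\subset\G$ be the part of the Harder--Narasimhan filtration with positive slopes. It is reflexive, hence locally free. After replacing $\G$ by $\G^*$ if necessary, $\rk(\G_+)\leq\lfloor r/2\rfloor$. Negative twists of $\G/\G_+$ have no sections. So $h^0(\G(-1))=h^0(\G_+(-1))$, and \eqref{eq:van} for $\G^*$ gives, by duality,
\[
H^0(\G_+(-2))=H^1(\G_+(-b-2))=0 .
\]
By Eisenbud and Schreyer \cite[Thm.~0.5]{ES}, the table $h^i(\G_+(t))$ is a positive rational combination of the tables of supernatural bundles $\mathcal S$. For such a bundle, $\chi(\mathcal S(t))=\frac12\rk(\mathcal S)(t-u)(t-v)$ with integers $u>v$, and the cohomology of $\mathcal S(t)$ is concentrated in degree $0$, $1$ or $2$ according as $t\geq u$, $u>t>v$ or $v\geq t$. The two vanishings force $u\geq-2$ and $v\geq-b-2$ for each $\mathcal S$ that appears. Now $h^0(\mathcal S(-1))\neq0$ only if $u=-2$, and then it equals $\frac12\rk(\mathcal S)(-1-v)\leq\frac12\rk(\mathcal S)(b+1)$. Therefore $-y\leq\frac12\rk(\G_+)(b+1)$.
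\end{proof}

This proves the ``only if'' part of Theorem \ref{thm:seven}. Indeed, suppose $c_1(\F)\neq0$. By Lemma \ref{lem:num} the equation $az-by=rN$ is solvable. The values of $y$ form a class modulo $a_0\leq r\binom{b+1}2$, so one of them satisfies \eqref{eq:seven}.

\subsection{Two interpolation lemmas}

A \emph{fibre} will be the strict transform of a line through $o$. It has trivial normal bundle, $H$--degree $1$ and $A$--degree $c$. A \emph{space curve} will be a rational curve in $\PP^3\setminus\{o\}$, with its usual degree. Let $S$ be a plane not containing $o$.

Fix $0\leq y\leq r\binom{b+1}2$, and let $Y$ be the union of $y$ general fibres with general constant framings. For $j\geq b$ set
\[
D_j=(j-2)L-(b-1)E,\qquad g_j=r\tbinom j2-y,\qquad w_j=g_{b+1}+\dots+g_j .
\]
Thus $H^0(D_b)=0$, $w_b=0$, $D_a=D$ and $w_a=rN-cy$. The curve $Y$ meets $S\times\PP^{r-1}$ in $y$ general points, and $D_b$ has degree $-1$ on a fibre. By Lemma \ref{lem:horace} and induction, $Y$ is independent for every $D_j$. So its kernel $W_j\subseteq H^0(D_j)^{\oplus r}$ has dimension $w_j$.

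\begin{lemma}\label{lem:inj}
Let $j>b$ and let $\Gamma$ be a general space curve of degree $x\geq w_j/j$ (empty if $x=0$). Exclude the case $(r,w_{b+1},j,x)=(2,1,b+2,2)$. Then no nonzero element of $W_j$ vanishes on $\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $j$. Specialize $\Gamma$ to the union of a general space curve $\Gamma'$ of degree $x'$ and a rational curve of degree $e=x-x'$ in $S$, glued at one point if $x'>0$. An element of $W_j$ vanishing on this union vanishes on $S$ if $e\geq j-1$. The same is true if $r\binom{j-e}2\leq r\max(x'-1,0)+y$, that is, if
\begin{equation}\label{eq:trace}
g_j\leq r\max(x'-1,0)+\tfrac r2\,e(2j-1-e).
\end{equation}
It then comes from an element of $W_{j-1}$ vanishing on $\Gamma'$.

Take $x'=\lceil w_{j-1}/(j-1)\rceil$. For $j\geq b+2$ we have $w_{j-1}\leq(j-1)g_{j-1}$, whence
\begin{equation}\label{eq:growth}
\frac{w_j}j-\frac{w_{j-1}}{j-1}\geq\frac{g_j-g_{j-1}}j=\frac{r(j-1)}j>1,
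\end{equation}
so that $e\geq1$. We check \eqref{eq:trace}, assuming as we may that $e\leq j-2$.
\begin{itemize}
\item If $x'=0$, then $g_j=w_j\leq je\leq e(2j-1-e)$.
\item If $x'\geq2$, then $w_{j-1}>(j-1)(x'-1)$ gives $g_j\leq je+x'+j-2$. This is at most $je+2(x'-1)+e(j-1-e)$, as required.
\item If $x'=1$, then $j=b+2$ by \eqref{eq:growth}, and $1\leq w_{b+1}\leq b+1$. From $w_j=2w_{b+1}+r(b+1)$ we get $x\geq3$ outside the excluded case. So $e\geq2$, and $g_j=w_{b+1}+r(b+1)\leq r(2j-3)$ suffices.
\end{itemize}
This completes the induction unless $\Gamma'$ is in the excluded case. Then $j=b+3$, $g_j=4b+7$ and $w_j=6b+11>4j$, so $x\geq5$. We take $x'=3$ instead. Now $e\geq2$, and for $e\leq j-2$ the right hand side of \eqref{eq:trace} is at least $4b+10$.
\end{proof}

\begin{lemma}\label{lem:surj}
Put $\Lambda=\sum_{j=b+1}^a(r+j-3)$. Let $x\geq1$ satisfy
\begin{equation}\label{eq:room}
w_a>(a-2)(x-1)+\Lambda+\eta,
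\end{equation}
where either
\begin{itemize}
\item[(i)] $6y\geq r(b^2-1)$, with $\eta=0$ for $b\geq2$ and $\eta=1$ for $b=1$, or
\item[(ii)] $r\geq5$ is odd and $\eta=b^3$.
\end{itemize}
Then a general space curve of degree $x$ has a framing for which $W_a\to H^0(\L(D))$ is onto.
\end{lemma}

\begin{proof}
Set $x_b=0$ and, for $b<j\leq a$,
\[
x_j=x_{j-1}+e_j,\qquad\lambda_j=g_j-x_{j-1}-(j-2)e_j .
\]
Here $e_j$ is the largest positive integer such that $e_j\leq\bar e_j$, $x_j\leq x$ and $\lambda_j\geq r$. If there is none, or if $j=2$, we put $e_j=0$. As $g_{j+1}-x_j\geq\lambda_j$, all the $\lambda_j$ are nonnegative.

We construct framed space curves $\Gamma_j$ of degree $x_j$, with nondegenerate framing, such that $Y\cup\Gamma_j$ is independent for $D_j$. Fix the framing $s$ of $\Gamma_{j-1}$ and let its map to $\PP^3$ be general. We may prescribe the zeros of the coordinate defining $S$, and the values there of the other coordinates. Hence $\Gamma_{j-1}$ meets $S\times\PP^{r-1}$ in $x_{j-1}$ general points of $S\times s(\PP^1)$. If $e_j=0$, Lemma \ref{lem:horace} applies with $B=\emptyset$, because $\lambda_j\geq0$. Otherwise take $B$ of bidegree $(e_j,r-1)$ from Lemma \ref{lem:plane}. If $x_{j-1}>0$, translate $B$ so as to glue it to $\Gamma_{j-1}$. Its kernel has dimension $\lambda_j-r+x_{j-1}+y$, so Lemma \ref{lem:horace} applies again. Smoothing gives $\Gamma_j$.

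It remains to prove that $x_a=x$. Suppose $x_a<x$. Then \eqref{eq:room} gives
\begin{equation}\label{eq:loss}
\textstyle\sum\lambda_j=w_a-(a-2)x_a>\Lambda+\eta .
\end{equation}
If $b=1$, we have $\lambda_2\leq r$, which exceeds the term $j=2$ of $\Lambda$ by at most one. Let $j\geq3$. If $e_j<\bar e_j$, maximality gives $\lambda_j\leq r+j-3$. If $e_j=\bar e_j$ and $r$ is even, then $\lambda_j\leq r$. This contradicts \eqref{eq:loss} for even $r$.

Let $r$ be odd, and put $z_j=x_j+y$ and $\delta_j=\binom{j-3}2-z_{j-1}$ for $j\geq3$. The choice $e_j=\bar e_j$ gives $\lambda_j=r+j-3+\delta_j$. Hence $\lambda_j\leq r+j-3+\max(\delta_j,0)$, and $e_j=\bar e_j$ whenever $\delta_j>0$. If $\delta_j\leq0$, the identity $(j-2)z_j=(j-3)z_{j-1}+r\binom j2-\lambda_j$ gives
\[
2z_j\geq(j-3)(j-5)+3(j+1)>(j-2)(j-3),
\]
so $\delta_{j+1}\leq0$. If $b=1$, or in case (i), the first $\delta_j$ is nonpositive, and so are all the others. In case (ii) with $b\geq2$ we have $\delta_{b+1}<b^2$, and $\delta_{j+1}=\delta_j+j-3-\bar e_j<\delta_j-b$ as long as $\delta_j>0$. So the positive $\delta_j$ add up to at most $b^3$. In every case \eqref{eq:loss} is contradicted.
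\end{proof}

\subsection{The case $y\geq0$ and conclusion of the proof of Theorem \ref{thm:main}}\label{S:pos}

By Corollary \ref{cor:H} we may assume $a\geq3$. Suppose that \eqref{eq:seven} has a solution, and put $U=r(b+1)(2b+1)$. In terms of \eqref{eq:tau}, the upper bound on $y$ reads $\tau a_0\leq U$, and the lower bound implies $\tau a_0\geq-U/2$. If some solution has $\tau\geq0$, we choose one with $0\leq\tau\leq5$. Otherwise we choose the largest solution. It satisfies $(\tau+6)a_0>U\geq-2\tau a_0$, and therefore
\begin{equation}\label{eq:minus}
\tau=-1,\qquad r\geq5\text{ is odd},\qquad a\geq a_0>U/5\geq(b+1)(2b+1).
\end{equation}
If some solution has $y\geq0$, so does the chosen one. From \eqref{eq:tau} we get $6(z-y)=c\,(r(a+b)-\tau/m)>0$, and
\begin{equation}\label{eq:margin}
2(z-y)-\Lambda=c\Big(\frac{(2r-3)(a+b-3)}6+1-\frac\tau{3m}\Big).
\end{equation}
In case \eqref{eq:minus} we have $c\geq b+3$ and $a-1\geq(b+1)^2$, so that
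\begin{equation}\label{eq:margin2}
2(z-y)-\Lambda>c(a-1)\geq(b+1)^3+2(a-1).
\end{equation}

Assume now $y\geq0$ and $(a,b,r)\neq(3,1,2)$. Put $x=z-y$. Then $w_a=ax$, and \eqref{eq:room} reads $2x-\Lambda+a-2>\eta$. If $\tau=-1$, this holds with $\eta=b^3$ by \eqref{eq:margin2}. If $0\leq\tau\leq5$, we are in case (i), and \eqref{eq:margin} gives
\[
2x-\Lambda+a-2\geq\tfrac16c(a+b-1)+b-2 .
\]
This suffices unless $b=1$ and $a\leq4$. For $(a,b)=(4,1)$ we have $\tau\leq3$ by \eqref{eq:tau}, and for $(a,b)=(3,1)$ we have $\tau\leq4$ and $r\geq3$. In both cases \eqref{eq:margin} is positive, which again suffices.

Let $\Gamma$ be a general space curve of degree $x$. By Lemmas \ref{lem:surj}, \ref{lem:inj} and \ref{lem:raise}, it has a framing for which $W_a\to H^0(\Gamma,\L(D))$ is bijective. This framing has degree $2x-1=H\cdot\Gamma-1$. Hence $\rho$ is bijective for the disjoint union $C=Y\cup\Gamma$.

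If $(a,b,r)=(3,1,2)$, then $D=L$. Frame one fibre by $(1:0)$ and two general lines of $\PP^3$ by $(0:1)$, and attach a vertical line at a general point of each of the two lines. If $(v_1,v_2)\in\ker(\rho)$, the linear form $v_2$ vanishes on two skew lines, and $v_1$ vanishes on a line and at two general points. So $\rho$ is an injective map between spaces of dimension $8$. Smoothing gives a curve $C$ as in \S\,\ref{S:curves}.

In all these cases \eqref{eq:stab} holds, because $N\geq\binom a2\geq a$. Theorem \ref{thm:crit} proves Theorem \ref{thm:seven} when there is a solution with $y\geq0$.

Finally, consider $(\PP^3,\O(a))$ with $a\geq3$. By Lemma \ref{lem:num}, condition \eqref{eq:div} says that $a$ divides $r\binom{a+1}3$. This is the case $b=1$, $y=\tau=0$ above, in which $C=\Gamma$ and $H^0(D)=H^0(\O_{\PP^3}(a-2))$. Applying Theorem \ref{thm:crit} to $\Gamma\subset\PP^3$ completes the proof of Theorem \ref{thm:main}.

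\subsection{Conclusion of the proof of Theorem \ref{thm:seven}}

There remains the case in which \eqref{eq:minus} holds and $y=-p$, with $1\leq p\leq\lfloor r/2\rfloor(b+1)/2$. We will modify bundles from $\PP^3$ along $E$, using the following model.

\begin{lemma}\label{lem:model}
There is a vector bundle $\B$ with $\O_X(-E)^{\oplus r}\subset\B\subset\O_X(E)^{\oplus r}$ and $c_1(\B)=0$ with the following property. For $\B'\in\{\B,\B^*\}$, the bundle $\B'(-H)$ is acyclic, $\B'(D)$ has no higher cohomology, and $h^0(\B'(D))=rN-bp=az$.
\end{lemma}

\begin{proof}
Let $k=\min(p,\lfloor r/2\rfloor)$ and $n=p-k$. Either $n=0$, or $k\geq2$ and $n\leq k(b-1)/2$. We construct $\B$ in rank $2k$, and then add trivial summands. Let $M:\O_E(-1)^{\oplus p}\to\O_E^{\oplus p}$ be general. The cokernel $\Q$ of its last $n$ columns is a bundle of rank $k$ on $E$. The first $k$ columns and the first $k$ basis vectors define a map $\O_E(-1)^{\oplus k}\oplus\O_E^{\oplus k}\to\Q$. It has the same kernel $\R$ and the same cokernel as the map $\O_E(-1)^{\oplus p}\to\O_E^{\oplus n}$ given by the last $n$ rows, so it is onto. Hence
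\[
\B=\ker\big(\O_X(E)^{\oplus k}\oplus\O_X^{\oplus k}\to\Q\big)
\]
is locally free, with $c_1(\B)=0$. For both choices of $\B'$ there is an exact sequence
\[
0\to\O_X^{\oplus k}\oplus\O_X(-E)^{\oplus k}\to\B'\to\R'\to0,
\]
where $\R'=\R$ for $\B$ and $\R'=\Q^*(-1)$ for $\B^*$. In either case $\R'$ is the kernel of a general map $\O_E(-1)^{\oplus p}\to\O_E^{\oplus n}$. So $\R'(-1)$ is acyclic, as are $\O_X(-H)$ and $\O_X(-H-E)=\O_X(-2L)$. By Lemma \ref{lem:steiner}, $\R'(b-1)$ has no higher cohomology, and $h^0(\R'(b-1))=k\binom{b+1}2-bp$. Likewise $\O_X(D-E)$ has no higher cohomology, and $h^0(D-E)=N-\binom{b+1}2$. The lemma follows.
\end{proof}

Let $\Gamma$ be a general space curve of degree $z$. We have
\[
H^0(D-E)^{\oplus r}\subseteq H^0(\B'(D))\subseteq H^0(\O_{\PP^3}(a-2))^{\oplus r}.
\]
The first space is $W_a$ for the parameters $(b+1,0)$ in place of $(b,y)$. Its dimension is $w=az+bp-r\binom{b+1}2$. As $p+r\binom{b+1}2\leq U/4<5a/4$, inequality \eqref{eq:margin2} gives
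\[
w-(a-2)(z-1)=2(z-y)+(b-2)p-r\tbinom{b+1}2+a-2>\Lambda+(b+1)^3 .
\]
Passing from $b$ to $b+1$ only decreases $\Lambda$, so Lemma \ref{lem:surj}(ii) applies to this space and to $\Gamma$. Next, $3z\geq a^2-1$ by \eqref{eq:tau}. So Lemma \ref{lem:inj}, with $(r,b,y)=(2,1,0)$, shows that $\Gamma$ lies on no surface of degree $a-2$. By Lemma \ref{lem:raise}, for a general framing $s$ of degree $2z-1$ the map
\begin{equation}\label{eq:bij}
H^0(\B'(D))\longrightarrow H^0(\Gamma,\L(D))
\end{equation}
is bijective for both choices of $\B'$.

Let $\UU$ be the component given by Proposition \ref{prop:comp} for $\Gamma\subset\PP^3$. Consider the pairs $(\F,\theta)$, where $\F\in\UU$ is locally free at $o$ and $\theta$ is a trivialization of $\F/\mathfrak m_o^2\F$. They form an irreducible stack, because $GL_r(\O/\mathfrak m_o^2)$ is connected. As $\theta$ trivializes $\sigma^*\F$ on $2E$, we obtain a flat family of sheaves
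\[
\F[\theta,\B']=\ker\big(\sigma^*\F(E)\to\O_X(E)^{\oplus r}/\B'\big).
\]
If $\F$ is locally free, so is $\F[\theta,\B]$, and its dual is $\F^*[\theta^*,\B^*]$, where $\theta^*$ is the dual trivialization. For $\F_s$ with its natural trivialization we get $\ker(\B'\to\L)$. Its twists by $-H$ and by $D$ are acyclic, by Lemma \ref{lem:model} and \eqref{eq:bij}.

Let $(\F,\theta)$ be general and $\widetilde\F=\F[\theta,\B]$. By Proposition \ref{prop:comp}, $\F$ is locally free and $(\F^*,\theta^*)$ is general as well. So $\widetilde\F(-H)$, $\widetilde\F(D)$ and $\widetilde\F^*(D)$ are acyclic, and $\E=\widetilde\F(2A-H)$ is Ulrich, with determinant $r(2A-H)$.

Suppose that $\E$ is not stable. Then there is an exact sequence $0\to\F_1\to\widetilde\F\to\F_2\to0$ in which $\F_i(2A-H)$ is Ulrich of rank $0<r_i<r$. By \eqref{eq:minus} we have $a_0>rb$, so $c_1(\F_i)=0$ by Proposition \ref{prop:obs}. Hence $z_i=c_2(\F_i)\cdot L$ satisfies $6z_i=r_i(a^2-1)+\tau_ib_0$ for some integer $\tau_i$, and $\tau_1+\tau_2=-1$. Away from $o$, the bundles $\F_1$ and $\F_2^*$ are subbundles of $\F$ and $\F^*$. They extend to subsheaves on $\PP^3$ with $c_1=0$ and $c_2=z_i$. Both $\F$ and $\F^*$ are stable by Proposition \ref{prop:comp}(a), whence $z_i/r_i\geq z/r$. This means $\tau_i\geq-r_i/r>-1$. So $\tau_1,\tau_2\geq0$, a contradiction. Theorem \ref{thm:seven} is proved.

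\section{Final remarks}\label{S:final}

\begin{remark}\label{rem:line}
Ulrich line bundles exist exactly on $(\PP^3,\O(1))$, on $\PP^1\times\PP^1\times\PP^1$ with any polarization, and on the flag threefold with $A=mH$. Indeed, one needs a divisor $M$ such that $M+tA-H$ is acyclic for $t=0,\pm1$. In Picard number one the claim is immediate. On $\PP^1\times\PP^1\times\PP^1$ the bundle $\O(a-1,2b-1,3c-1)$ is Ulrich for $\O(a,b,c)$. On the flag threefold $\O(u-1,v-1)$ is acyclic if and only if $uv(u+v)=0$, and three such points in progression with step $(a,b)$ exist exactly when $a=b$. In degree seven,
\[
6\chi(\O_X(uL-vE-H))=(u-v)(u^2+uv+v^2-1).
\]
Two of the three points would lie among $\pm(1,0),\pm(0,1),\pm(1,-1)$, and no two of these differ by a pair $(u,v)$ with $u>v>0$.
\end{remark}

Lastly, we show that the dimension formula of Theorem \ref{thm:main} cannot hold on the whole moduli space.

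\begin{proposition}\label{prop:excess}
Let $d\leq5$, and let $m$ be large and prime to $3$. The moduli space of stable Ulrich bundles of rank four for $2mH$ has components of different dimensions.
\end{proposition}

\begin{proof}
Let $A=mH$ and let $\E$ be a stable Ulrich bundle of rank two for $A$. A general four--dimensional $V\subset H^0(A)$ defines a finite map $\pi:X\to\PP^3$, and $\pi_*\E$ is trivial. Let $\G$ be the pull--back of a null correlation bundle. It is the cohomology of a monad $\O_X(-A)\to V\otimes\O_X\to\O_X(A)$, so it has no sections and is slope--stable. As in \cite[\S\,5]{ESW}, the projection formula shows that $\E\otimes\G(2A)$ is Ulrich for $2A$.

Tensor products of slope--stable bundles are polystable. The bundles of traceless endomorphisms of $\E$ and $\G$ have rank three and no sections, so they have no line bundle summand and are slope--stable. For large $m$ their second Chern classes differ. Hence $\E\otimes\G$ is simple, and therefore stable.

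The bundle $\G$ is a direct summand of $\E^*\otimes\E\otimes\G$, and $V$ is the annihilator in $H^0(A)$ of $H^1(\G(-A))\simeq\CC$. So $\E\otimes\G$ determines $V$ up to finitely many choices. We obtain a component of dimension at least $4(h^0(mH)-4)$, which is cubic in $m$. Theorem \ref{thm:main} provides one whose dimension is quadratic in $m$.
\end{proof}

We have not determined all the Chern classes of Ulrich bundles when $d=6,7$. In particular, we do not know whether every solution of \eqref{eq:seven} is the second Chern class of a bundle $\F$ as in Proposition \ref{prop:obs}.

\end{document}
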